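# Limit theorems for quadratic variations of Gaussian processes by a comparison principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bégyn has stated an almost sure expansion, a central limit theorem and a bivariate central limit theorem for the second-order quadratic variations of a Gaussian process. We derive them from one inequality for the covariance of the increments, which follows from the mean value theorem. The two central limit theorems are obtained in full. The almost sure expansion needs a corrected rate condition, and we show by an example that it fails under the published one.

## Introduction

We study the second-order quadratic variation of a Gaussian process whose covariance is smooth off the diagonal. Cohen *et al.* [5] found its almost sure limit. Bégyn [3] then gave an asymptotic expansion and, as his main result, a central limit theorem with an explicit variance, together with its two-scale version. Our purpose is to give a short proof of these results.

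The probabilistic part of the problem is standard: one diagonalizes a Gaussian quadratic form, as in Istas and Lang [7] and in [3]. Viitasaari [10] and Kubilius [8] have turned this step into general criteria. These criteria require a bound on the covariance matrix of the increments, and an explicit limit law also requires the limit of the variance. For stationary increments, Azaïs *et al.* [1] obtain such estimates from Taylor's formula. Under Bégyn's hypotheses they are the bulk of the work. In [3] the covariances are written as fourfold integrals, and the variance is computed in four cases. The bound on the matrix is taken from [2], as is a perturbation argument for the integrals that reach the diagonal or the boundary.

We replace this analysis by a comparison. An inequality between mixed fourth derivatives passes to the corresponding finite differences. This fact belongs to the classical theory of divided differences in two variables, which goes back to Popoviciu [9]. Using a sum of two powers as the majorant, we get a single inequality (Lemma B) that covers every lag $l\ge2$, the boundary and the slowly varying factor. It gives the bound on the matrix and the limits of its entries at these lags, and each asymptotic covariance then follows by dominated convergence. We have not found this argument in earlier work.

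Section 1 fixes the notation. Section 2 contains three lemmas, the three theorems (numbered as in [3]) and the example of fractional Brownian motion.

# 1. Notation

Let $X=\{X_t;\,t\in[0,1]\}$ be a Gaussian process with mean function $M$ and covariance function $R$. For a function $F$ of two variables, put
$$\delta_1^hF(s,t)=F(s+h,t)-2F(s,t)+F(s-h,t),$$
define $\delta_2^h$ likewise in the second variable, and write
$$\Box_h=\delta_1^h\circ\delta_2^h,\qquad D=\frac{\partial^4}{\partial s^2\,\partial t^2}.$$
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. All estimates are meant for large $n$, and $K$ denotes a constant that may change from line to line.

Fix $\gamma\in\,]0,2[$ and a Borel function $L:\,]0,1[\,\to\,]0,+\infty[$ that is slowly varying at $0$, that is, $L(zh)/L(h)\to1$ as $h\to0^+$ for every $z>0$. We adopt the usual convention that $L$ is bounded on each interval $[\delta,1[$ with $\delta>0$. This convention is tacit in [3], whose inequality (33) requires it.

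Put $\psi(h)=h^{2-\gamma}L(h)$ and
$$\Delta X_k^{(n)}=X_{(k+1)/n}-2X_{k/n}+X_{(k-1)/n},\qquad V_n(X)=\sum_{k=1}^{n-1}\big(\Delta X_k^{(n)}\big)^2 .$$
Let $Y^{(n)}$ be the vector with components $\Delta X_k^{(n)}/\sqrt{\psi(1/n)}$, $1\le k\le n-1$. The statistic of interest is
$$W_n=\frac{n^{1-\gamma}}{L(1/n)}V_n(X)=\frac1n\,|Y^{(n)}|^2,$$
and the covariance matrix $A_n$ of $Y^{(n)}$ has entries
$$a_n(j,k)=\frac{\Box_{1/n}R(j/n,k/n)}{\psi(1/n)} .$$
We set $a_n(j,k)=0$ if $j$ or $k$ is outside $\{1,\dots,n-1\}$.

Let $T=\{0\le t\le s\le1\}$, with interior $\mathring T$. The following condition is part of the hypotheses of all three theorems of [3].

**(H)** *$R$ is continuous on $[0,1]^2$, $DR$ exists on $\mathring T$, and*
$$C(s,t)=\frac{(s-t)^{2+\gamma}}{L(s-t)}\,DR(s,t)$$
*is bounded on $\mathring T$.*

For $\alpha\in\,]0,2[$ and $x\ge0$, let
$$\Phi_\alpha(x)=\frac{x^{2-\alpha}}{(\alpha-2)(\alpha-1)\alpha(\alpha+1)}\quad(\alpha\ne1),\qquad \Phi_1(x)=\tfrac12x\log x,$$
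with $\Phi_1(0)=0$. Then $\Phi_\alpha$ is continuous on $[0,+\infty[$, and $\Phi_\alpha^{(4)}(x)=x^{-2-\alpha}$ for $x>0$. For integers $l\ge2$, put
$$\rho_\alpha(l)=\Phi_\alpha(l-2)-4\Phi_\alpha(l-1)+6\Phi_\alpha(l)-4\Phi_\alpha(l+1)+\Phi_\alpha(l+2).$$
These are the constants of [3, (17)–(19)]. Note that $\rho_\alpha(j-k)$ is the value at $(j,k)$ of $\Box_1$ applied to $(x,y)\mapsto\Phi_\alpha(x-y)$. For $l\ge3$, the mean value theorem gives $\rho_\alpha(l)=\Phi_\alpha^{(4)}(x)$ for some $x>l-2$. Hence
$$|\rho_\alpha(l)|\le Kl^{-2},\qquad l\ge2. \tag{1}$$

To describe the behavior of $R$ on the diagonal, we fix an integer $q\ge0$, functions $g_0,\dots,g_q$ on $]0,1[$ and exponents $0=\nu_0<\nu_1<\dots<\nu_q$. We also fix a positive function $\phi$ on $]0,1[$, which tends to $0$ at $0^+$ if $q\ge1$. Put
$$e(h)=\sup_{h\le t\le1-h}\Big|\frac{\Box_hR(t,t)}{\psi(h)}-\sum_{i=0}^qg_i(t)\phi(h)^{\nu_i}\Big|,\qquad b_n=\sum_{i=0}^q\phi(1/n)^{\nu_i}\int_0^1g_i(t)\,dt .$$
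In each theorem the $g_i$ will be bounded and continuous, and $e(h)$ will tend to $0$. Then the $a_n(k,k)$ are uniformly bounded, and averaging over $k$ gives
$$\frac1n\operatorname{tr}A_n=b_n+\sum_{i=0}^q\phi(1/n)^{\nu_i}E_n(g_i)+O(e(1/n)), \tag{2}$$
where $E_n(g)=\frac1n\sum_{k=1}^{n-1}g(k/n)-\int_0^1g(t)\,dt$. This Riemann sum error is $o(1)$ if $g$ is bounded and continuous. It is $O(n^{-\beta})$ if $g$ is Hölder of exponent $\beta\le1$.

# 2. The results

## 2.1. Three lemmas

Let $S_{jk}$ be the open square $]j-1,j+1[\,\times\,]k-1,k+1[$.

**Lemma A.** *Let $F$ and $G$ be continuous on the closure of $S_{jk}$. If $DF$ and $DG$ exist and satisfy $|DF|\le DG$ on $S_{jk}$, then*
$$|\Box_1F(j,k)|\le\Box_1G(j,k).$$

**Proof.** If $f$ is twice differentiable on $[a-h,a+h]$, Rolle's theorem gives $f(a+h)-2f(a)+f(a-h)=h^2f''(\xi)$ for some $\xi$ in this interval. Let $U=G\pm F$ and $0<h<1$. Applying this formula in the second variable and then in the first, we find $(\xi,\eta)\in S_{jk}$ such that
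$$\Box_hU(j,k)=h^2\,\delta_1^h\partial_t^2U(j,\eta)=h^4DU(\xi,\eta)\ge0 .$$
Let $h\to1$. $\square$

We use Karamata's uniform convergence theorem in the following form [4, Theorem 1.5.2]. If $f$ is regularly varying at infinity with index $\beta$, then $f(\lambda x)/f(x)\to\lambda^\beta$ as $x\to+\infty$, uniformly in $\lambda\ge1$ when $\beta<0$. The convergence is uniform in $0<\lambda\le1$ when $\beta>0$ and $f$ is bounded on bounded intervals.

Fix $0<\theta<\min(\gamma,2-\gamma)$. Take $f(x)=x^{\pm\theta}L(1/x)$ for $x>1$ and $f(x)=1$ otherwise, with $x=n$ and $\lambda=1/z$. We obtain a sequence $\varepsilon_n\to0$ such that
$$\Big|\frac{L(z/n)}{L(1/n)}-1\Big|\le\varepsilon_n\,(z^\theta+z^{-\theta}),\qquad 0<z<n. \tag{3}$$

**Lemma B.** *Assume (H). For all $1\le k<j\le n-1$ with $j-k\ge2$, and all $c\in\mathbb R$,*
$$|a_n(j,k)-c\,\rho_\gamma(j-k)|\le\frac{K}{(j-k)^2}\Big(\varepsilon_n+\sup_{(x,y)\in S_{jk}}\big|C(x/n,y/n)-c\big|\Big), \tag{4}$$
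*where $K$ does not depend on $n,j,k,c$. If moreover the $a_n(k,k)$ are uniformly bounded, then*
$$|a_n(j,k)|\le\frac{K}{(1+|j-k|)^2}\quad\text{for all }j,k,\qquad\text{and}\qquad\|A_n\|\le K. \tag{5}$$

**Proof.** On $S_{jk}$ we have $0<y<x<n$. Write $z=x-y$, and let
$$\mu=\varepsilon_n\sup_{\mathring T}|C|+\sup_{(x,y)\in S_{jk}}|C(x/n,y/n)-c|.$$
The functions
$$F(x,y)=\frac{R(x/n,y/n)}{\psi(1/n)}-c\,\Phi_\gamma(z),\qquad G(x,y)=\mu\big(\Phi_{\gamma-\theta}(z)+\Phi_{\gamma+\theta}(z)\big)$$
are continuous on the closure of $S_{jk}$. By (H), (3) and the inequality $z^\theta+z^{-\theta}\ge1$,
$$|DF|=z^{-2-\gamma}\,\Big|C(x/n,y/n)\frac{L(z/n)}{L(1/n)}-c\Big|\le\mu\,z^{-2-\gamma}(z^\theta+z^{-\theta})=DG .$$
Lemma A gives
$$|a_n(j,k)-c\,\rho_\gamma(j-k)|\le\mu\big(\rho_{\gamma-\theta}(j-k)+\rho_{\gamma+\theta}(j-k)\big),$$
and (4) follows from (1).

The first bound in (5) follows from (4) with $c=0$ when $|j-k|\ge2$, and from the Cauchy–Schwarz inequality when $|j-k|\le1$. The second follows because the norm of a symmetric matrix is at most its largest absolute row sum. $\square$

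**Remark.** The square $S_{jk}$ touches the diagonal when $j-k=2$, and an edge of the domain when $k=1$. These cases need no separate treatment, because Lemma A asks only for continuity on the boundary of the square.

The last lemma is standard. Its proof by the Laplace transform is the one used in [8].

**Lemma C.** *For each $n$, let $Z_n$ be a centered Gaussian vector of dimension at most $2n$, and let $B_n$ be a symmetric matrix. Assume that $\|\operatorname{Cov}Z_n\|$ and $\|B_n\|$ are bounded, and put*
$$Q_n=n^{-1/2}\big(Z_n^\top B_nZ_n-\mathbb E[Z_n^\top B_nZ_n]\big).$$
*Then $Q_n=O(\sqrt{\log n})$ almost surely. If $\operatorname{Var}Q_n\to v$, then $Q_n$ converges in law to $\mathcal N(0,v)$.*

**Proof.** Diagonalize $n^{-1/2}(\operatorname{Cov}Z_n)^{1/2}B_n(\operatorname{Cov}Z_n)^{1/2}$. This shows that $Q_n$ has the law of $\sum_i\lambda_i(\xi_i^2-1)$, where the $\xi_i$ are independent $\mathcal N(0,1)$ variables, there are at most $2n$ terms, and $|\lambda_i|\le K/\sqrt n$. In particular, $\operatorname{Var}Q_n=2\sum_i\lambda_i^2\le K$. For $|w|\le1/4$,
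$$\log\mathbb E\,e^{w(\xi_1^2-1)}=-w-\tfrac12\log(1-2w)=w^2+O(|w|^3).$$
Hence, whenever $u=o(\sqrt n)$,
$$\log\mathbb E\,e^{uQ_n}=\tfrac12u^2\operatorname{Var}Q_n+O(|u|^3/\sqrt n).$$

With $u$ fixed, this gives the second claim, since convergence of Laplace transforms implies convergence in law [6]. With $u=\pm\sqrt{\log n}$, it gives $\mathbb E\,e^{uQ_n}\le n^K$. Markov's inequality then yields $\mathbb P\big(|Q_n|>(K+2)\sqrt{\log n}\big)\le2n^{-2}$, and the Borel–Cantelli lemma proves the first claim. $\square$

## 2.2. Asymptotic expansion

**Theorem 1.** *Put $\eta_n=\phi(1/n)^{\nu_q}$. Assume (H) and the following:*

1. *$M$ has a bounded derivative on $[0,1]$.*
2. *$g_0,\dots,g_{q-1}$ are Lipschitz, $g_q$ is bounded, and $e(h)=o(\phi(h)^{\nu_q})$ as $h\to0^+$.*
3. *If $X$ is not centered, $n^\gamma L(1/n)\,\eta_n\to+\infty$.*

*Then, almost surely,*
$$W_n=b_n+o(\eta_n)+O\Big(\sqrt{\frac{\log n}{n}}\Big). \tag{6}$$
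*In particular, $W_n=b_n+o(\eta_n)$ almost surely if*
$$\frac{\log n}{n\,\eta_n^2}\to0, \tag{7}$$
*which always holds when $q=0$.*

**Remark.** Theorem 1 of [3] asserts that $W_n=b_n+o(\eta_n)$ with $\eta_n$ in place of $\eta_n^2$ in (7). That statement is false; see Section 2.5. The estimate (6) holds under its hypotheses.

**Proof of Theorem 1.** By assumption 2, $g_q$ is a locally uniform limit of continuous functions, so it is continuous. Thus (2) gives
$$\frac1n\operatorname{tr}A_n=b_n+o(\eta_n)+O(1/n).$$
Write $m_n=\mathbb EY^{(n)}$ and $Z_n=Y^{(n)}-m_n$. Then
$$W_n=\frac1n|Z_n|^2+\frac2n\,m_n^\top Z_n+\frac1n|m_n|^2 .$$
By (5) and Lemma C with $B_n=I$, the first term is $\frac1n\operatorname{tr}A_n+O(\sqrt{\log n/n})$ almost surely. This settles the centered case.

In general, assumption 1 bounds the second differences of $M$ by $K/n$. By assumption 3, the third term is therefore at most $K/(n^\gamma L(1/n))=o(\eta_n)$. The second term is a centered Gaussian variable with variance at most $4\|A_n\|\,|m_n|^2/n^2\le K/n$. By the Gaussian tail bound and the Borel–Cantelli lemma, it is $O(\sqrt{\log n/n})$ almost surely. $\square$

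## 2.3. Central limit theorem

**Theorem 2.** *Let $X$ be centered. Assume (H) and the following:*

1. *$C$ extends to a continuous function on $T$.*
2. *$g_0,\dots,g_{q-1}$ are Lipschitz, $g_q$ is Hölder of some exponent in $]1/2,1]$, and $e(h)=o(\sqrt h)$ as $h\to0^+$.*
3. *There is a bounded function $\widetilde g$ on $]0,1[$ such that*
$$\lim_{h\to0^+}\ \sup_{h\le t\le1-2h}\Big|\frac{\Box_hR(t+h,t)}{\psi(h)}-\widetilde g(t)\Big|=0 .$$

*Then $\sqrt n\,(W_n-b_n)$ converges in law to $\mathcal N(0,\sigma^2)$, where*
$$\sigma^2=2\int_0^1g_0(t)^2\,dt+4\int_0^1\widetilde g(t)^2\,dt+4\sum_{l\ge2}\rho_\gamma(l)^2\int_0^1C(t,t)^2\,dt .$$

**Remark.** The additional assumption of [3] that $g_0$ does not vanish identically is not needed, provided that $\mathcal N(0,0)$ is read as the point mass at $0$.

**Proof of Theorem 2.** For $t\in\,]0,1[$, put
$$r_0(t)=g_0(t),\qquad r_{\pm1}(t)=\widetilde g(t),\qquad r_{\pm l}(t)=\rho_\gamma(l)\,C(t,t)\quad(l\ge2).$$

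*Step 1: the entries.* For fixed $l\in\mathbb Z$ and $t\in\,]0,1[$, we claim that
$$a_n(k_n+l,k_n)\to r_l(t)\qquad\text{whenever }k_n/n\to t. \tag{8}$$
By symmetry we may take $l\ge0$. For $l=0$, the claim follows from assumption 2. For $l=1$, it follows from assumption 3, since $\widetilde g$ is continuous as a locally uniform limit of continuous functions. For $l\ge2$, it follows from (4) with $c=C(t,t)$ and assumption 1.

*Step 2: the variance.* For jointly Gaussian centered variables, $\operatorname{Cov}(U^2,V^2)=2\operatorname{Cov}(U,V)^2$. Hence
$$n\operatorname{Var}W_n=\frac2n\sum_{j,k}a_n(j,k)^2=2\int_0^1\sum_{l\in\mathbb Z}a_n\big(\lceil nt\rceil+l,\lceil nt\rceil\big)^2\,dt .$$
By (5), the summand is at most $K(1+|l|)^{-4}$. By (8) and dominated convergence,
$$n\operatorname{Var}W_n\to2\int_0^1\sum_{l\in\mathbb Z}r_l(t)^2\,dt=\sigma^2. \tag{9}$$

*Step 3: conclusion.* By (5) and (9), Lemma C applies with $Z_n=Y^{(n)}$ and $B_n=I$. Thus $\sqrt n\,(W_n-\mathbb EW_n)$ converges in law to $\mathcal N(0,\sigma^2)$. Finally, (2) and assumption 2 give
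$$\mathbb EW_n=\frac1n\operatorname{tr}A_n=b_n+o(n^{-1/2}), \tag{10}$$
which completes the proof. $\square$

## 2.4. Bivariate central limit theorem

With $r_l$ as in the preceding proof, put
$$\sigma_*^2=\int_0^1\sum_{l\in\mathbb Z}\big(r_{l-1}(t)+2r_l(t)+r_{l+1}(t)\big)^2\,dt .$$

**Theorem 3.** *Under the assumptions of Theorem 2, the vector $\sqrt n\,(W_n-b_n,\;W_{2n}-b_{2n})$ converges in law to $\mathcal N(0,\Sigma)$, where*
$$\Sigma=\begin{pmatrix}\sigma^2&2^{\gamma-2}\sigma_*^2\\ 2^{\gamma-2}\sigma_*^2&\sigma^2/2\end{pmatrix}.$$

**Remark.** Let $\Gamma_m=\int_0^1\sum_lr_l(t)r_{l+m}(t)\,dt$. Expanding the square gives $\sigma_*^2=6\Gamma_0+8\Gamma_1+2\Gamma_2$. In the notation of [3], we have $\sigma^2=2\Gamma_0$, $\sigma_{2,\mathrm{cov}}^2=2\Gamma_1$ and $\sigma_{1,\mathrm{cov}}^2=2\Gamma_2$. So $\sigma_*^2$ is the constant of [3, (43)].

**Proof of Theorem 3.** As in [3], we start from the identity
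$$\Delta X_k^{(n)}=\Delta X_{2k-1}^{(2n)}+2\Delta X_{2k}^{(2n)}+\Delta X_{2k+1}^{(2n)} .$$
It says that $Y^{(n)}=\sqrt{c_n}\,P_nY^{(2n)}$, where
$$(P_ny)_k=y_{2k-1}+2y_{2k}+y_{2k+1},\qquad\|P_n\|\le4,\qquad c_n=\frac{\psi(1/(2n))}{\psi(1/n)}\to2^{\gamma-2}.$$
We keep the covariance as a sum of squares, as is done in [8]. With $k=\lceil nt\rceil$, the computation of Step 2 gives
$$n\operatorname{Cov}(W_n,W_{2n})=c_n\int_0^{1-1/n}\sum_{l\in\mathbb Z}\big(a_{2n}(2k+l,2k-1)+2a_{2n}(2k+l,2k)+a_{2n}(2k+l,2k+1)\big)^2\,dt .$$
By (5), (8) and dominated convergence, this tends to $2^{\gamma-2}\sigma_*^2$. Together with (9), this shows that the covariance matrix of $\sqrt n\,(W_n,W_{2n})$ tends to $\Sigma$.

For all real $\lambda$ and $\mu$,
$$\lambda W_n+\mu W_{2n}=\frac1n\,(Y^{(2n)})^\top B_nY^{(2n)},\qquad B_n=\lambda c_nP_n^\top P_n+\frac\mu2I,$$
and $\|B_n\|$ is bounded. The theorem follows from Lemma C with $Z_n=Y^{(2n)}$, from (10) and from the Cramér–Wold theorem. $\square$

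## 2.5. Application to fractional Brownian motion

Let $X$ be the centered Gaussian process with $R(s,t)=\frac12(s^{2H}+t^{2H}-|s-t|^{2H})$, where $0<H<1$. Take $\gamma=2-2H$, $L=1$ and $q=0$. The assumptions of Theorem 2 hold with $e=0$ and the constant functions
$$C=-H(2H-1)(2H-2)(2H-3),\qquad g_0=4-2^{2H},\qquad\widetilde g=\tfrac12\big(2^{2H+2}-7-3^{2H}\big).$$
We recover the known fact that $\sqrt n\,(W_n-g_0)$ is asymptotically normal, with variance $\sigma^2\ge2g_0^2>0$.

Now take $q=1$, $g_1=0$, $\phi(h)=h$ and $\nu_1=3/4$. Again $e=0$, and $\log n/(n\eta_n)=n^{-1/4}\log n\to0$. All the hypotheses of [3, Theorem 1] are satisfied. Its conclusion would be $W_n-g_0=o(n^{-3/4})$ almost surely, which contradicts the nondegenerate normal limit.

For any other choice of $\phi$ and $\nu_1$, the same limit shows that $W_n-g_0=o(\eta_n)$ can hold almost surely only if $n\eta_n^2\to+\infty$. Condition (7) is therefore optimal up to the logarithm.
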